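\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\textbf{Exact simulation of sums of independent random variables:
Constant expected cost}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of generating the sum of $n$ independent random
variables with a given density, exactly and at an expected cost that is bounded
in $n$. We solve it for every density on $\R^d$ dominated by a multiple of
$(1+|y|)^{-d-2-\delta}$, $\delta>0$, using only its mean and pointwise
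evaluations. We also solve it for all unimodal densities on $\R$, with no
condition on the tails and an absolute bound on the cost, when the distribution
function, its inverse and two truncated moments can be evaluated as well. Lower
bounds show that the knowledge of the mean, the condition $\delta>0$ and the
restriction on the shape cannot be dropped.
\end{abstract}

\section{Introduction}
Let $X_1,X_2,\ldots$ be independent random variables with density $f$ and set
\[
S_n=X_1+\cdots+X_n .
\]
Adding the terms one by one produces $S_n$ at a cost of order $n$. A limit
theorem gives a cheaper variable, but with the wrong law. Section XIV.4 of
Devroye's book \cite{Dev86a} is concerned with the problem of generating $S_n$
\emph{exactly} at an expected cost that \emph{does not grow with $n$}.

This is easy for the normal, gamma and stable families, which are closed under
convolution. Devroye solved the problem for uniform summands (\cite{Dev88}). He
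also gave methods for laws whose characteristic function can be evaluated and
satisfies regularity and integrability conditions (\cite{Dev86b}, see also
\cite{BaPr15}). These methods do not apply to a density that is known only
through its values, and even for the lognormal law they require a transform that
has no closed form. As far as we know, the problem has remained open for general
densities. In this paper we solve it for two large classes.

Our first result (Theorem \ref{th1}) holds in any dimension and requires no
regularity of $f$. We assume that $f$ is dominated by a multiple of
$(1+|y|)^{-d-2-\delta}$ and that its mean is known. Then $S_n$ can be generated
exactly with a bounded expected number of operations and evaluations of $f$. The
algorithm is not given the covariance matrix, so it does not even know the limit
law in the central limit theorem.

Our second result (Theorem \ref{th2}) holds on the line and requires nothing of
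the tails. For a density with $K$ monotone pieces, given together with its
distribution function, quantiles and first two truncated moments, the cost is at
most an absolute constant times $K$. The law does not have to belong to any
domain of attraction. Proposition \ref{lower} shows that the dependence on $K$
is optimal. It also shows that the cost in the first result becomes linear in
$n$ if the mean is withheld, and unbounded if $\delta=0$.

In both algorithms, a bounded expected number of large summands are generated
individually, and the small ones are treated together through a second-order
expansion. Splittings of this kind are used to simulate L\'evy processes: see
Asmussen and Rosi\'nski (\cite{AsRo01}) for the Gaussian substitution of the
small jumps, and Panloup (\cite{Pan08}) for its combination with thresholds that
keep the mean number of simulated jumps bounded. In those schemes the
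substitution leaves a bias, and our main task is to remove it at bounded cost.

For Theorem \ref{th1}, we construct an unbiased estimator of the density of the
sum which always lies between $0$ and a Gaussian envelope. The construction uses
Bergstr\"om's expansion (\cite{Ber51}) and Bernoulli factories (\cite{KeOB94},
\cite{NaPe05}, \cite{Hub16}). The link between such factories and bounded
unbiased estimators is developed in \cite{LKPR11} and \cite{JaTh15}. For Theorem
\ref{th2}, we use the eight largest summands to smooth the law of the others,
and we conclude by Devroye's series method (\cite{Dev86a}, Section IV.5).

\medskip\noindent
We use the following notation.\\
$\bullet$ $\hat h(t)=\int e^{it\cdot y}h(y)dy$. The product $\zeta\cdot y$ is
extended bilinearly to $\C^d$, and $|\cdot|$ is the Hermitian norm. Matrices
carry the operator norm.\\
$\bullet$ $\varphi_\Sigma$ is the centered Gaussian density with covariance
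$\Sigma$, and $Q=[-\frac12,\frac12]^d$.\\
$\bullet$ $c$ and $C$ are positive constants that may change from line to line.
In Section \ref{sec4} they depend only on $(d,\delta,M)$, and so does the
threshold in ``$n$ large''. In Sections \ref{sec5} and \ref{sec6} they are
absolute.

\medskip
Section \ref{sec2} describes the model of computation and two operations on
estimators. The results are stated in Section \ref{sec3} and proved in Sections
\ref{sec4} to \ref{sec6}. Section \ref{sec7} gives an application to the maximum
of a random walk.

\section{Setting and background on unbiased estimation}\label{sec2}
We work in the real-number model of \cite{Dev86a}. One unit is charged for an
arithmetic operation, a comparison, an integer part, an evaluation of $\exp$,
$\log$, $\sin$, $\cos$ or $\arctan$, a uniform random number, or a call to one
of the functions listed below. The \emph{cost} of a procedure is the expected
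number of units it uses. Normal, geometric, beta and binomial variables can be
generated at a cost that is bounded uniformly in their parameters
(\cite{Dev86a}, Chapters IX and X).

We consider two assumptions on $f$.

\medskip\noindent
$\mathbf{(D_{\delta,M})}$: $f$ is a Borel density on $\R^d$ and, for every $y$,
\[
f(y)\le g(y):=M(1\vee|y|)^{-d-2-\delta}.
\]
The algorithm receives the mean of $f$ and may call $f$.

\medskip\noindent
$\mathbf{(U_K)}$: $f$ is a density on $\R$, and $\R$ is divided into $K$
intervals inside each of which $f$ is monotone. The algorithm receives the
intervals and the directions of monotonicity. It may call $f$, the distribution
function $F$, its left-continuous inverse $F^{-1}$, and
$x\mapsto\int_0^xy^jf(y)dy$ for $j=1,2$.

\medskip\noindent
\textbf{Estimators.} An \emph{estimator} of a quantity $\theta$ is a random
variable with expectation $\theta$ that the algorithm can generate, possibly
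without knowing $\theta$. Every bound that we state on an estimator holds with
probability one. Different calls use independent randomness, so a product of
estimators is an estimator of the product. When the number of calls is a
stopping time, we compute the cost by Wald's identity without further mention.

A \emph{$p$-coin} is a Bernoulli variable with mean $p$. We recall the linear
Bernoulli factory of Huber (\cite{Hub16}).

\begin{prop}\label{huber}
Let $A>1$ and $\varepsilon\in(0,1)$. There is an algorithm which turns
independent $p$-coins into an $Ap$-coin, for every unknown $p$ such that
$Ap\le1-\varepsilon$. It uses at most $9.5A/\varepsilon$ coins on average, and a
bounded number of operations per coin.
\end{prop}

The first part of the next lemma shrinks the range of an estimator. The second
is a randomized Taylor series.

\begin{lemma}\label{tools}
Suppose that $\theta$ has an estimator bounded in norm by $b$, of cost $T\ge1$.

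\noindent(a) Suppose that $\theta$ is real and belongs to a known interval
$[l+\varepsilon,l'-\varepsilon]$, $\varepsilon>0$. Then $\theta$ has an
estimator with values in $\{l,l'\}$. Its cost is at most
$C(b,l,l',\varepsilon)T$.

\noindent(b) Suppose that $\theta\in\C^r$. Let $H$ be an entire function on
$\C^r$ that can be evaluated at cost $T'$, with $|H|\le A$ on the ball of radius
$6b$. Then $H(\theta)$ has an estimator bounded by $2A$, of cost at most
$C(r)(T+T')$.
\end{lemma}

\begin{proof}
(a) Enlarge $b$ so that $-b<l<l'<b$. The estimator gives a coin with mean
$(\theta+b)/(2b)$. Proposition \ref{huber} turns it into a coin with mean
$(\theta+b)/(l'+b)$, whose complement has mean $(l'-\theta)/(l'+b)$. A second
application gives a coin with mean $(l'-\theta)/(l'-l)$. Return $l$ if this coin
equals $1$, and $l'$ otherwise.

(b) Choose $j\ge0$ with probability $2^{-j-1}$. If $j=0$, return $2H(0)$.
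Otherwise, draw estimators $\theta_1,\ldots,\theta_j$ of $\theta$ and uniform
points $\omega_1,\ldots,\omega_j$ of the unit circle, and return
\[
2^{j+1}\,\frac{(j/6)^j}{j!}\;
H\Big(\frac6j\sum_{i=1}^j\omega_i\theta_i\Big)\prod_{i=1}^j\bar\omega_i .
\]
The modulus is at most $2(2e/6)^jA\le2A$. Averaging over the $\omega_i$ gives
$2^{j+1}D^jH(0)[\theta_1,\ldots,\theta_j]/j!$. Hence the expectation is
$\sum_{j\ge0}D^jH(0)[\theta,\ldots,\theta]/j!=H(\theta)$.
\end{proof}

\section{Main results}\label{sec3}
We call \emph{generator} an algorithm which receives $n$, halts almost surely,
and returns a variable having exactly the law of $S_n$.

\begin{theorem}\label{th1}
Let $d\ge1$, $\delta>0$ and $M\ge1$. There is a generator whose cost is at most
$C(d,\delta,M)$ for every $n\ge1$ and every $f$ satisfying
$\mathbf{(D_{\delta,M})}$.
\end{theorem}

\begin{theorem}\label{th2}
There are an absolute constant $C$ and a generator whose cost is at most
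$C\min(K,n)$ for all $K,n\ge1$ and every $f$ satisfying $\mathbf{(U_K)}$.
\end{theorem}

\noindent\textbf{Particular cases.} Theorem \ref{th1} applies to each lognormal
law and to each multivariate Student law with more than two degrees of freedom.
Theorem \ref{th2} with $K=2$ applies to all unimodal densities. For the Pareto
densities $\alpha y^{-1-\alpha}\one_{\{y>1\}}$, the five functions in
$\mathbf{(U_K)}$ are elementary, and the cost is bounded uniformly in $n$ and in
$\alpha>0$. Since the bounds do not depend on $n$, they also hold for compound
Poisson sums of any intensity.

\medskip
The following lower bounds count only the calls to the given functions.

\begin{prop}\label{lower}
Let $d=1$. There is $c>0$ such that the following holds for all large $n$.

\noindent(a) Let $\delta>0$ and $M\ge1$. A generator for
$\mathbf{(D_{\delta,M})}$ that does not receive the mean has cost at least $cn$
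for some $f$.

\noindent(b) A generator for $\mathbf{(D_{0,4})}$ has cost at least $c\log n$
for some $f$.

\noindent(c) A generator for $\mathbf{(U_K)}$ has cost at least $c\min(K,n)$ for
some $f$.
\end{prop}

\begin{remark}
These results settle the order of the cost in the real-number model. They say
nothing about bit complexity. The constants given by the proofs are large, and
we make no claim about the speed of the algorithms in practice.
\end{remark}

\section{Proof of Theorem \ref{th1}}\label{sec4}
We first reduce the problem to sampling from a smoothed sum of small summands
(Lemma \ref{decomp}). The tails and the center of this sum are treated in Lemmas
\ref{tail} and \ref{center}. The theorem follows in Subsection \ref{synth}, and
Lemma \ref{center} is proved in Subsection \ref{proofcenter}.

We may assume that $\delta<1$. The mean is bounded by a constant, so after a
translation and a change of $M$ we may assume that it is $0$. Radial densities
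made of a few power functions are sampled by inversion, and $f$ is sampled at
cost $C$ by rejection from $g$. In particular we may assume that $n$ is large.

Set $G=\int|y|^2g(y)dy$. The one-dimensional marginals of $f$ have densities
bounded by $C$. Hence the unknown covariance matrix $\Sigma$ satisfies
\begin{equation}\label{elliptic}
cI\le\Sigma\le GI .
\end{equation}
Fix $\beta\in(\frac1{2+\delta},\frac12)$ and set
\[
u=n^\beta,\qquad \kappa=\beta(2+\delta)-1>0,\qquad f_u=f\one_{\{|y|\le u\}}.
\]
Thus $u^{-2-\delta}=n^{-1-\kappa}$ and $u\sqrt{(\log n)/n}\to0$.

\subsection{Decomposition of the sum}
\begin{lemma}\label{cf}
For every $t\in\R^d$, both $|\hat f(t)|$ and $|\hat f_u(t)|$ are at most
$1-c(|t|^2\wedge1)$. Moreover, there are $n_1\ge2$ and $a>0$, depending only on
$(d,\delta,M)$, such that $f^{*n_1}\ge2a$ on $Q$.
\end{lemma}

\begin{proof}
Let $t\ne0$ and let $\alpha$ be an argument of $\hat f_u(t)$. Then
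\[
1-|\hat f_u(t)|\ge\frac12\int\big(1-\cos(t\cdot y-\alpha)\big)f(y)dy .
\]
Choose $r$ with $\int_{|y|>r}g\le\frac14$. The set of points $|y|\le r$ such that
$t\cdot y-\alpha$ is within $\varepsilon(|t|\wedge1)$ of $2\pi\Z$ has volume at
most $C\varepsilon$. For a small constant $\varepsilon$, its mass under $f$ is at
most $\frac14$. This proves the bound for $\hat f_u$, and the same argument
applies to $\hat f$.

We also have $\int|\hat f|^2\le(2\pi)^dM$, and $|X_1|^2$ is uniformly integrable
over the class. The Fourier proof of the local limit theorem therefore gives
$k^{d/2}f^{*k}(\sqrt k\,x)-\varphi_\Sigma(x)\to0$ as $k\to\infty$, uniformly in
$x$ and $f$. With \eqref{elliptic}, this proves the second assertion.
\end{proof}

Let $V$ be the sum of four independent uniform points of $Q$, let $v$ be its
density, and set
\[
p_m=v*f_u^{*m}.
\]

\begin{lemma}\label{decomp}
At cost $C$ one can generate a pair $(s,m)$, with $s\in\R^d$ and either $m=0$ or
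$n/4\le m\le n$, having the following property. Given $(s,m)$, let $T$ have
density proportional to $p_m$ if $m>0$, and let $T=0$ if $m=0$. Then $s+T$ has
the law of $S_n$.
\end{lemma}

\begin{proof}
\emph{Extraction of four uniform variables.} We split off a uniform component by
means of a Bernoulli factory, as is done for Markov kernels in \cite{LDL14}.

For $y\in Q$, the number $q=f^{*n_1}(y)\in[2a,M]$ has the estimator
$f(y-S_{n_1-1})\in[0,M]$. Lemma \ref{tools}(a), with $l=a$ and $l'=M+a$, gives a
coin with mean $(q-a)/M$. Now repeat the following step until it returns a
value: with probability $a/(a+M)$ return $1$; otherwise toss the coin, and return
$0$ if it equals $1$. This is the two-coin algorithm of \cite{GLR17}. It produces
an $(a/q)$-coin at cost $C$.

Generate successive blocks of $n_1$ summands. If the sum $y$ of a block belongs
to $Q$, mark the block with probability $a/f^{*n_1}(y)$. The blocks are marked
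independently with probability $a$. Given the marks, the marked sums are uniform
on $Q$ and independent of each other and of the other blocks.

Stop when four blocks are marked. If this does not happen within the first $n/2$
summands, complete the sum directly and return it with $m=0$. That event has
probability at most $Ce^{-cn}$. Otherwise, put the unmarked sums into $s$ and
discard the values of the marked ones. It remains to add $V$ and
$n'\in[n/2,n]$ new summands.

\emph{Extraction of the large summands.} Let
$q_u=\int_{|y|>u}g=Cn^{-1-\kappa}$. Draw a binomial $(n',q_u)$ number of points
with density $g\one_{\{|y|>u\}}/q_u$, and keep each point $y$ with probability
$f(y)/g(y)$. The kept points are distributed as the summands of norm greater
than $u$, and we add them to $s$. Given these points, the $m$ other summands are
independent with density proportional to $f_u$.

If $m<n/4$, generate these summands and $V$ directly, add them to $s$, and reset
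$m$ to $0$. By Markov's inequality this has probability at most $4q_u$. The total
cost is bounded.
\end{proof}

From now on $n/4\le m\le n$, and we set
\[
R=(G+1)\sqrt{m\log m},\qquad \mathcal C=[-R,R]^d .
\]
A \emph{weighted sample} of a nonnegative integrable function $p$ is a random
pair $(Y,w)$ such that $0\le w\le C$ and $\E[w\,\phi(Y)]=\int\phi\, p$ for every
bounded Borel function $\phi$.

\begin{lemma}\label{tail}
A weighted sample of $p_m\one_{\mathcal C^c}$ can be generated at cost $C$.
\end{lemma}

\begin{proof}
Partition $\mathcal C^c$ into $2d$ sets $T_{\mathbf e}\subset\{x:\mathbf
e\cdot x>R\}$, indexed by the signed coordinate vectors $\mathbf e$, according to
the first coordinate that exceeds $R$ in modulus. Let $\theta=\sqrt{(\log m)/m}$,
so that $\theta u\le1$ for large $n$. Define
\[
h(y)=(1+\theta\,\mathbf e\cdot y)f(y)+\theta^2|y|^2g(y).
\]
We have $1+s+s^2>0$ for all real $s$, and $1+s+s^2\ge e^s$ for $|s|\le1$. Hence
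$h(y)\ge e^{\theta\mathbf e\cdot y}f_u(y)$ for every $y$. Since $f$ is centered,
the integral of $h$ is known and equals $1+\theta^2G$. Since
$h\le3(1\vee|y|)^2g$, the density proportional to $h$ can be sampled at cost $C$.

Draw $Y_1,\ldots,Y_m$ from this density and set
\[
Y=V+\sum_{i=1}^mY_i,\qquad
w_0=\one_{\{Y\in T_{\mathbf e}\}}\prod_{i=1}^m
\frac{(1+\theta^2G)f_u(Y_i)}{h(Y_i)} .
\]
Then $\E[w_0\phi(Y)]=\int_{T_{\mathbf e}}\phi\,p_m$. As
$|\mathbf e\cdot V|\le2$,
\[
0\le w_0\le\exp\big(m\theta^2G-\theta(R-2)\big)\le e^2/m .
\]
With probability $1/m$, run this procedure for a uniformly chosen $\mathbf e$ and
return $(Y,2dm\,w_0)$. Otherwise return $(0,0)$.
\end{proof}

\begin{lemma}\label{center}
For large $n$ and every $x\in\mathcal C$, the number $p_m(x)$ has an estimator
$P(x)$ such that
\[
0\le P(x)\le Cm^{-d/2}e^{-c_0|x|^2/m},
\]
where $c_0>0$ is a constant. Its cost is at most $C(1+|x|^2/m)$.
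\end{lemma}

\subsection{Conclusion of the proof}\label{synth}
Let $Y$ be centered Gaussian with covariance $\Sigma_0=\frac m{2c_0}I$, and let
$w=P(Y)/\varphi_{\Sigma_0}(Y)$ if $Y\in\mathcal C$ and $w=0$ otherwise. By Lemma
\ref{center}, this is a weighted sample of $p_m\one_{\mathcal C}$, of cost $C$.
Choose between it and the sample of Lemma \ref{tail} with equal probabilities,
and double the weight. The result is a weighted sample $(Y,w)$ of $p_m$, with
$w\le C_1$ for a constant $C_1$.

Accept $Y$ with probability $w/C_1$, and repeat until acceptance. The accepted
point has density proportional to $p_m$. Since $\int p_m\ge1-nq_u\ge\frac12$ for
large $n$, the expected number of trials is at most $2C_1$. Together with Lemma
\ref{decomp}, this proves Theorem \ref{th1}.\qed

\subsection{Proof of Lemma \ref{center}}\label{proofcenter}
We begin with estimators for the functions of $\Sigma$ and of $\hat f_u$ that
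appear in the expansion of $p_m$.

\begin{lemma}\label{est}
(a) The matrices $\Sigma$, $\Sigma^{-1/2}$ and $\Sigma^{-1}$ have estimators
bounded by $C$, and $\det\Sigma^{-1/2}$ has an estimator with values in $[c,C]$.
All have cost $C$.

\noindent(b) For $S\in\{\Sigma,\Sigma^{-1}\}$ and $y\in\R^d$, the number
$e^{-y\cdot Sy/2}$ has an estimator with values in
$[ce^{-C|y|^2},Ce^{-c|y|^2}]$, of cost $C(1+|y|^2)$.

\noindent(c) For $t\ne0$ and every integer $k\ge0$, the number $\hat f_u(t)^k$
has an estimator bounded by $2\exp(-ck(|t|^2\wedge1))$, of cost $C(1+k)$.
\end{lemma}

\begin{proof}
(a) If $Y$ has density $|y|^2g/G$, then $G\,YY^{\top}f(Y)/(|Y|^2g(Y))$ is an
estimator of $\Sigma$ lying between $0$ and $GI$. So $L=I-\Sigma/G$ has an
estimator of norm at most $1$.

By \eqref{elliptic}, there is a constant integer $k_0$ with
$\|L^{k_0}\|\le1/(8d)$. Lemma \ref{tools}(a), applied to each entry, gives an
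estimator of $L^{k_0}$ with entries $\pm1/(4d)$, hence of norm at most $\frac14$.
Thus $L^j$ has an estimator of norm at most $4^{-\lfloor j/k_0\rfloor}$, of cost
$C(1+j)$. Now
\[
\Sigma^{-1/2}=G^{-1/2}\sum_{j\ge0}4^{-j}\binom{2j}{j}L^j ,
\]
and the coefficients are at most $1$. Choose $j$ from the geometric law with
ratio $2^{-1/k_0}$, estimate the $j$-th term, and divide by the probability of
$j$. This is a bounded estimator of $\Sigma^{-1/2}$.

Both $\Sigma^{-1}$ and $\det\Sigma^{-1/2}$ are polynomials in the entries of
$\Sigma^{-1/2}$, so they have bounded estimators. The estimator of the
determinant is made positive by \eqref{elliptic} and Lemma \ref{tools}(a).

(b) Let $k=\lceil|y|^2\rceil\vee1$ and $\theta=y\cdot Sy/(2k)$. By (a) and Lemma
\ref{tools}(b), $e^{-\theta}$ has a bounded estimator, which we replace by its
real part. There is a constant $c_1>0$ such that $2c_1\le e^{-\theta}\le1$ for
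all $y$, and $e^{-\theta}\le1-2c_1$ if $|y|\ge1$. By Lemma \ref{tools}(a), we
can take the estimator in $\{c_1,2\}$ if $|y|<1$, and in $\{c_1,1-c_1\}$ if
$|y|\ge1$. Multiply $k$ independent copies.

(c) The variable $e^{it\cdot X_1}\one_{\{|X_1|\le u\}}$ is an estimator of
$\hat f_u(t)$ bounded by $1$. By Lemma \ref{cf},
$|\hat f_u(t)|^{k_1}\le\frac18$ for $k_1=\lceil C/(|t|^2\wedge1)\rceil$. Apply
Lemma \ref{tools}(a) to the real and imaginary parts of $\hat f_u(t)^{k_1}$, with
$l'=-l=\frac14$. We obtain an estimator of modulus less than $\frac12$, of cost
$Ck_1$. Multiply $\lfloor k/k_1\rfloor$ copies of it, and use the first estimator
for the remaining factors.
\end{proof}

\noindent\textbf{Step 1: comparison of a small summand with a Gaussian variable.}
Let $\chi(s)=e^s-1-s$ and, for $\zeta\in\C^d$,
\[
r(\zeta,y)=e^{\zeta\cdot y}\one_{\{|y|\le u\}}-1-\zeta\cdot y
-\tfrac12(\zeta\cdot y)^2 .
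\]
Since $f$ has mass $1$, mean $0$ and covariance $\Sigma$,
\begin{equation}\label{Delta}
\Delta(\zeta):=\int e^{\zeta\cdot y}f_u(y)dy-e^{\zeta\cdot\Sigma\zeta/2}
=\int r(\zeta,y)f(y)dy-\chi(\zeta\cdot\Sigma\zeta/2).
\end{equation}
Put $\varpi(y)=(|y|/u)^3\wedge(|y|/u)^2$. We have
$|r(\zeta,y)|\le\varpi(y)e^{2u|\zeta|}$, by Taylor's formula if $|y|\le u$ and
term by term if $|y|>u$. Since $0<\delta<1$, we also have
$\int\varpi g\le Cu^{-2-\delta}$.

Let $\rho$ be the density proportional to $\varpi g$, and let $Y$ have density
$\rho$. Then $A_Y(\zeta)=r(\zeta,Y)f(Y)/\rho(Y)$ is an estimator of the last
integral in \eqref{Delta}, and
\begin{equation}\label{Abound}
|A_Y(\zeta)|\le Cn^{-1-\kappa}e^{2u|\zeta|}\qquad\text{for all }\zeta\in\C^d .
\end{equation}

Let $\gamma(t)=e^{-t\cdot\Sigma t/2}$, so that
$\hat f_u(t)=\gamma(t)+\Delta(it)$. Let $J$ be an integer, to be fixed in Step 4.
Until then, constants that depend on $J$ are written $C_J$. Bergstr\"om's
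identity, which follows by induction on $J$, reads
\[
\hat f_u(t)^m=\sum_{j=0}^{J-1}\binom mj\gamma(t)^{m-j}\Delta(it)^j
+\Delta(it)^J\sum_{k=0}^{m-J}\binom{k+J-1}{J-1}\gamma(t)^k\hat f_u(t)^{m-J-k}.
\]
Moreover,
\begin{equation}\label{vhat}
|\hat v(t)|\le C\prod_{i=1}^d(1\vee|t_i|)^{-4}.
\end{equation}
We multiply the identity by $(2\pi)^{-d}e^{-it\cdot x}\hat v(t)$ and integrate
in $t$. This gives $p_m(x)=I_1(x)+I_2(x)$, where $I_1$ comes from the first sum
and $I_2$ from the second.

\medskip\noindent\textbf{Step 2: the main term.}
Write $m_j=m-j$ and let $Z$ be a standard Gaussian vector. The function $\Delta$
is entire, and it is bounded when the real part of $\zeta$ is bounded. Shifting
the contour from $\zeta=it$ to $\zeta=\Sigma^{-1}z/m_j+it$ gives, for
$z\in\R^d$,
\begin{equation}\label{shift}
\frac1{(2\pi)^d}\int e^{-it\cdot z}\gamma(t)^{m_j}\Delta(it)^jdt
=\varphi_{m_j\Sigma}(z)\;
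\E\Big[\Delta\Big(\frac{\Sigma^{-1}z}{m_j}
+i\frac{\Sigma^{-1/2}Z}{\sqrt{m_j}}\Big)^j\Big].
\end{equation}
Draw $V$, set $z=x-V$, and draw $Y_1,\ldots,Y_{J-1}$ independently from $\rho$.
For a complex $d\times d$ matrix $B$, put $\eta_j=Bz/m_j+iZ/\sqrt{m_j}$ and
\[
H(B)=\sum_{j=1}^{J-1}\binom mj\Big(\frac m{m_j}\Big)^{d/2}
\exp\Big(-\frac{j\,Bz\cdot Bz}{2mm_j}\Big)\,
\E_Z\prod_{k=1}^j\Big(A_{Y_k}(B\eta_j)-\chi(\eta_j\cdot\eta_j/2)\Big),
\]
where $\E_Z$ integrates over $Z$ only. If $B=\Sigma^{-1/2}$, then
$B\eta_j\cdot\Sigma B\eta_j=\eta_j\cdot\eta_j$. So \eqref{Delta} and
\eqref{shift} yield
\begin{equation}\label{I1}
I_1(x)=\E\big[\varphi_{m\Sigma}(z)\big(1+H(\Sigma^{-1/2})\big)\big].
\end{equation}
After expanding the products, $H$ is a sum of at most $C_J$ Gaussian integrals
of a polynomial times the exponential of a linear form. It is therefore entire
in $B$, and it can be evaluated in closed form at cost $C_J$.

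Let $b$ be the bound on the estimator of $\Sigma^{-1/2}$ in Lemma \ref{est}(a),
and let $\|B\|\le6b$. Since $|z|\le C\sqrt{m\log m}$, both $u|\eta_j|$ and
$u|B\eta_j|$ are at most $1+|Z|$ for large $n$. We use \eqref{Abound}, the
inequality $|\chi(s)|\le|s|^2e^{|s|}$ and $u^{-4}\le n^{-1-\kappa}$. They show
that each factor under $\E_Z$ has modulus at most
\[
Cn^{-1-\kappa}\exp\big(2|Z|+(1+|Z|)^2/u^2\big).
\]
When $u^2\ge8J$, the $J$-th power of the exponential has expectation at most
$C_J$. The coefficient of $\E_Z$ in the $j$-th term of $H$ is at most $C_Jn^j$ in
modulus. Hence $|H(B)|\le C_Jn^{-\kappa}$ for $\|B\|\le6b$. By Lemma
\ref{tools}(b), given $V$ and the $Y_k$, the number $H(\Sigma^{-1/2})$ has an
estimator $\widetilde H$ of cost $C_J$ with
\begin{equation}\label{Hbound}
|\widetilde H|\le C_Jn^{-\kappa}.
\end{equation}

By Lemma \ref{est}(a) and (b), $\varphi_{m\Sigma}(z)$ has an estimator $\Phi$ of
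cost $C(1+|x|^2/m)$, which we take conditionally independent of $\widetilde H$.
Since $V$ is bounded and $|z|^2\le Cm\log m$, it satisfies
\begin{equation}\label{Phibound}
n^{-b_0}\le\Phi\le Cm^{-d/2}e^{-c_0|x|^2/m},
\end{equation}
with constants $b_0$ and $c_0$ \emph{that do not depend on $J$}. By \eqref{I1},
$\Phi(1+\widetilde H)$ is an estimator of $I_1(x)$.

\medskip\noindent\textbf{Step 3: the remainder.}
Draw $t$ with density proportional to the right-hand side of \eqref{vhat}, and
note that $\E|t|^2\le C$. Draw $k$ uniformly in $\{0,\ldots,m-J\}$. Then
\[
I_2(x)=\E\big[w(t,k)\,\Delta(it)^J\gamma(t)^k\hat f_u(t)^{m-J-k}\big],
\]
where $w(t,k)$ is explicit and $|w(t,k)|\le Cm^J$. By Lemma \ref{est}(b) and (c),
for $m\ge2J$ the product $\gamma(t)^k\hat f_u(t)^{m-J-k}$ has an estimator
bounded by $C\exp(-cm(|t|^2\wedge1))$, of cost $Cm(1+|t|^2)$.

If $|t|>1$, the same lemma gives an estimator of
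$\Delta(it)=\hat f_u(t)-\gamma(t)$ bounded by $C$. If $|t|\le1$, Lemma
\ref{tools}(b) gives an estimator of $\chi(-t\cdot\Sigma t/2)$ bounded by
$C|t|^4\le Cu^{-4}e^{2u|t|}$. With \eqref{Delta} and \eqref{Abound}, we then have
an estimator of $\Delta(it)$ bounded by $Cn^{-1-\kappa}e^{2u|t|}$. Since
$u^2\le m$,
\[
e^{2Ju|t|-cm|t|^2}\le e^{J^2u^2/(cm)}\le C_J .
\]
Multiplying independent estimators of all the factors, we obtain an estimator of
$I_2(x)$ of cost $C_Jm$, bounded by
$C_J(n^{-\kappa J}+m^Je^{-cm})\le C_Jn^{-\kappa J}$.

With probability $1/m$, compute this estimator and multiply it by $m$. Otherwise
return $0$. The result $\widetilde I_2$ is an estimator of $I_2(x)$ of cost
$C_J$, and
\begin{equation}\label{I2bound}
|\widetilde I_2|\le C_Jn^{1-\kappa J}.
\end{equation}

\noindent\textbf{Step 4: positivity.}
Fix $J$ with $\kappa J\ge b_0+2$. For large $n$, \eqref{Hbound},
\eqref{Phibound} and \eqref{I2bound} give $|\widetilde H|\le\frac12$ and
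$|\widetilde I_2|\le\frac12n^{-b_0}\le\frac12\Phi$. Therefore
\[
P(x)=\mathrm{Re}\big(\Phi(1+\widetilde H)+\widetilde I_2\big)
\]
is an estimator of $p_m(x)$ with $0\le P(x)\le2\Phi$. The lemma follows from
\eqref{Phibound}.\qed

\section{Proof of Theorem \ref{th2}}\label{sec5}
Inversion generates $S_n$ at cost $Cn$, so only the bound $CK$ has to be proved.
With $K$ binomial variables we allocate the summands to the intervals of
monotonicity. After a translation and possibly a reflection, the conditional
density on an interval of positive mass is nonincreasing on $(0,\infty)$. Its
five functions are computed from those of $f$ at cost $C$. It is therefore enough
to obtain cost $C$ when $f$ is nonincreasing on $(0,\infty)$ and $n\ge18$.

Lemma \ref{top} reduces the problem to a normalized variable $W$. Lemma
\ref{decay} bounds its characteristic function, and Lemma \ref{eval} computes its
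density to any accuracy.

Let $\pi_0$ have the beta $(9,n-8)$ law, and set $u=F^{-1}(1-\pi_0)$ and $m=n-9$.
Then $u$ is distributed as the ninth largest summand, $1-F(u)=\pi_0$, and
$0<f(u)<\infty$. Given $u$, the other summands are independent. Eight of them
have density $f\one_{(u,\infty)}/\pi_0$. The $m$ remaining ones, denoted by
$\xi_1,\ldots,\xi_m$, have density $f\one_{(0,u]}/F(u)$. Moments of $\xi_1$ are
understood conditionally on $u$. Set
\[
\sigma^2=m\E\xi_1^2,\qquad s=u+\sigma,\qquad w=u\wedge\frac{\pi_0}{f(u)} .
\]

\begin{lemma}\label{top}
Given $u$, one can generate at cost $C$ an interval of length $w2^{-D}$, where
$D$ is a nonnegative integer, such that a uniform point of this interval has
density $f\one_{(u,\infty)}/\pi_0$. Moreover, $\P(D>j\mid u)\le2^{-j}$ for every
$j\ge0$.
\end{lemma}

\begin{proof}
Draw $X$ from this density by inversion, and then $T$ uniformly in $[0,f(X)]$.
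For $j\ge0$, divide $(u,\infty)$ into consecutive cells of length $w2^{-j}$, and
let $e_j(X)$ be the right endpoint of the cell containing $X$. Let $D$ be the
first $j$ with $f(e_j(X))\ge T$, and return the corresponding cell. Since $f$ is
nonincreasing, a telescoping sum gives
\[
\P(D>j\mid u)\le\frac1{\pi_0}\int_u^\infty\big(f(x)-f(e_j(x))\big)dx
\le\frac{w2^{-j}f(u)}{\pi_0}\le2^{-j}.
\]
Given $T$, the point $X$ is uniform on $\{x>u:f(x)\ge T\}$. The returned cell is
contained in this set. The partitions are nested, so every point of that cell
would have led to the same output. Hence $X$ is uniform on the cell,
conditionally on the cell.
\end{proof}

Apply the lemma eight times. Let $D_1,\ldots,D_8$ be the levels and
$z_1,\ldots,z_8$ the midpoints of the intervals. Then $S_n$ has the law of
\[
u+\sum_{i=1}^8z_i+m\E\xi_1+sW,\qquad
W=\frac1s\Big(\sum_{i=1}^8w2^{-D_i}U_i+\sum_{i=1}^m(\xi_i-\E\xi_i)\Big),
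\]
where the $U_i$ are independent and uniform on $[-\frac12,\frac12]$. We condition
on $u$ and on the intervals. Let $\psi$ be the characteristic function of $W$ and
$p$ its density.

\begin{lemma}\label{decay}
There is an absolute constant $C_0\ge1$ such that, with
\[
\Lambda=C_0\Big(1+\frac1{m\pi_0}\Big)2^{(D_1+\cdots+D_8)/8},
\]
we have $|\psi(\tau)|\le(\Lambda/|\tau|)^8$ and $p(x)\le2\Lambda e^{-|x|/2}$ for
all $\tau\neq0$ and all $x$. Without the conditioning, $\E\Lambda^3\le C$.
\end{lemma}

\begin{proof}
By Khinchine's representation of monotone densities, $\xi_1$ has the law of $UY$,
where $U$ is uniform on $[0,1]$ and $Y\in(0,u]$ is independent of $U$. Hence
\[
|\E e^{it\xi_1}|\le\E\Big|\frac{\sin(tY/2)}{tY/2}\Big|
\le1-c\,\E[1\wedge t^2Y^2]\le1-c\,(t^2\wedge u^{-2})\,\E\xi_1^2 .
\]
Put $t=\tau/s$ and $\varrho=\sigma/u$. If $|t|\le1/u$, then
$|\tau|\le1+\sigma|t|$, and so
\[
|\tau|^8|\psi(\tau)|\le(1+\sigma|t|)^8e^{-c\sigma^2t^2}\le C.
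\]
If $|t|>1/u$, we also use the eight uniform variables and obtain
\[
|\tau|^8|\psi(\tau)|\le e^{-c\varrho^2}(2s/w)^8\,2^{D_1+\cdots+D_8}.
\]
By monotonicity, $\sigma^2\ge mf(u)u^3/3$. It follows that
\[
\frac sw\le(1+\varrho)\Big(1+\frac{uf(u)}{\pi_0}\Big)
\le(1+\varrho)(1+3\varrho^2)\Big(1+\frac1{m\pi_0}\Big).
\]
The factor $e^{-c\varrho^2}$ absorbs the powers of $\varrho$, which proves the
bound on $\psi$.

By Fourier inversion and $|\psi|\le1$, we have $|p'|\le\Lambda^2/2$. The terms of
$W$ are centered and bounded by $1$, and their variances add up to at most $1$.
So $\E e^{\pm W}\le e$. For $x\ge0$ this gives
$p(x)^2/\Lambda^2\le\P(W\ge x)\le e^{1-x}$, and the case $x\le0$ is symmetric.

Finally, $\E\pi_0^{-3}=n(n-1)(n-2)/336$ and $m\ge n/2$. Given $u$, the $D_i$ are
independent, and $\E[2^{3D_i/8}\mid u]\le C$ by Lemma \ref{top}. Hence
$\E\Lambda^3\le C$.
\end{proof}

\begin{lemma}\label{eval}
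For $x\in\R$ and $\varepsilon\in(0,\frac12]$, the number $p(x)$ can be computed
deterministically with error at most $\varepsilon\Lambda$, at cost
$C\Lambda^2\big(|x|+\log(1/\varepsilon)\big)\varepsilon^{-2/3}$.
\end{lemma}

\begin{proof}
We first approximate $\psi$. The variable $\eta=\xi_1/s$ takes values in $[0,1]$
and satisfies $m\E\eta^2\le1$. For an integer $N\ge1$, let $y_l=(l/N)^3$. If
$y\in[y_l,y_{l+1}]$, then
\[
(y-y_l)^3\le343\,y^2/N^3 .
\]
This is clear for $l=0$, and for $l\ge1$ it follows from
$y_{l+1}-y_l\le7l^2/N^3$.

On each interval $[y_l,y_{l+1}]$, replace $e^{i\tau y}$ by its Taylor polynomial
of degree two at $y_l$. The truncated moments then give, at cost $CN$, an
approximation of $\E e^{i\tau\eta}$ with error at most $C|\tau|^3/(mN^3)$. We
project it onto the closed unit disc, which does not increase the error, and
raise it to the power $m$ in polar form. The other factors of $\psi$ are
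explicit. Thus $\psi(\tau)$ is obtained at cost $CN$ with error at most
$C|\tau|^3/N^3$.

Let $L=2+|x|+2\log(1/\varepsilon)$ and $\tau_l=2\pi l/L$. By Poisson's summation
formula,
\[
\sum_{l\in\Z}p(x+lL)=\frac1L\sum_{l\in\Z}\psi(\tau_l)e^{-i\tau_lx}.
\]
By Lemma \ref{decay}, the terms $l\ne0$ on the left contribute at most
$C\varepsilon\Lambda$. So do the terms on the right with
$|\tau_l|>T:=\Lambda\varepsilon^{-1/7}$. At most $CLT$ terms remain. We compute
them with $N=\lceil T\varepsilon^{-8/21}\rceil$, for a total error of at most
$CT\varepsilon^{8/7}=C\varepsilon\Lambda$. The cost is
$CLTN\le CL\Lambda^2\varepsilon^{-2/3}$. It remains to replace $\varepsilon$ by
$\varepsilon/C$.
\end{proof}

\noindent\textbf{Conclusion of the proof.}
Draw $x$ with density $\frac14e^{-|x|/2}$ and $h$ uniformly in
$[0,2\Lambda e^{-|x|/2}]$, and accept $x$ if $h<p(x)$. An accepted point has
density $p$, and the expected number of trials is $8\Lambda$.

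To decide whether $h<p(x)$, apply Lemma \ref{eval} with
$\varepsilon_j=2^{-j}e^{-|x|/2}$ for $j=1,2,\ldots$ Stop as soon as the
approximation differs from $h$ by more than $\varepsilon_j\Lambda$. The
comparison is then exact. Stage $j+1$ is reached only if
$|h-p(x)|\le2\varepsilon_j\Lambda$, which has probability at most $2^{1-j}$ given
$x$. The cost of one trial is therefore at most
\[
C\Lambda^2\sum_{j\ge1}2^{-j}\,2^{2j/3}\int(|x|+j)\,e^{|x|/3}e^{-|x|/2}dx
\le C\Lambda^2 .
\]
So $W$ is generated at conditional cost $C\Lambda^3$. Since $\E\Lambda^3\le C$,
Theorem \ref{th2} follows.\qed

\section{Proof of Proposition \ref{lower}}\label{sec6}
(a) We adapt the classical lower bound for Monte Carlo integration
(\cite{Bak59}). Let $\epsilon_1,\ldots,\epsilon_n$ be independent signs with
common mean $\theta\in\{-20/\sqrt n,\,20/\sqrt n\}$. Set
\[
f(y)=\tfrac12+\tfrac14\epsilon_i\,\mathrm{sgn}(y)\quad\text{if }
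\tfrac{i-1}n\le|y|<\tfrac in,\qquad f(y)=0\quad\text{if }|y|\ge1 .
\]
When we also average over the signs, $S_n/n$ has mean $\theta/4$ and variance at
most $2/n$. By Chebyshev's inequality, $S_n$ has the sign of $\theta$ with
probability at least $0.9$. The relative entropy between the laws of the output
for the two values of $\theta$ is thus at least $c$.

On the other hand, each call to $f$ reveals at most one new sign, which
contributes at most $C/n$ to the relative entropy. By the chain rule, the
expected number of calls is at least $cn$. This holds on average over $f$, hence
for some $f$.

\medskip
For (b) and (c) we use the following observation. Let $f_0,\ldots,f_N$ be
densities for which the algorithm receives the same input. Suppose that, for each
possible call, at most one $f_i$ gives an answer different from that of $f_0$.
With the same random numbers, the runs for $f_0$ and $f_i$ coincide until a call
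separates them. So the run for $f_0$ makes such a call with probability at least
the total variation distance between the two outputs. Summing over $i$, we see
that the cost for $f_0$ is at least
\begin{equation}\label{tv}
\sum_{i=1}^Nd_{TV}(f_0^{*n},f_i^{*n}).
\end{equation}

\noindent(b) Let $f_0=\frac12\one_{[-1,1]}$ and, for
$1\le i\le\frac14\log_2n$,
\[
f_i=f_0-\tfrac12\one_{\{4^{-i}\le|y|<2\cdot4^{-i}\}}
+\tfrac12\,8^{-i}\one_{\{2^i\le|y|<2^{i+1}\}} .
\]
These densities are centered and satisfy $\mathbf{(D_{0,4})}$, and the sets
$\{f_i\ne f_0\}$ are disjoint. The variance of $f_0$ is $\frac13$. The variance
of $f_i$ is at least $1$, and its third absolute moment is at most $Cn^{1/4}$. By
the Berry--Esseen theorem, for large $n$ the probability $\P(|S_n|\le\sqrt n)$
exceeds $0.9$ for $f_0$ and is less than $0.7$ for each $f_i$. So \eqref{tv} is
at least $c\log n$.

\medskip\noindent(c) Let $N=\min(n,\lfloor(K-1)/8\rfloor)$. We may assume that
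$N\ge2$, since every generator makes at least one call. The laws
\[
\nu_0=\tfrac14\delta_0+\tfrac34\delta_2\qquad\text{and}\qquad
\nu_1=\tfrac34\delta_1+\tfrac14\delta_3
\]
have the same first two moments. Let $f_0$ be the density of $4I+Y+U$, where the
three variables are independent, $I$ is uniform on $\{1,\ldots,N\}$, $Y$ has law
$\nu_0$, and $U$ is uniform on $[0,\frac1{2n}]$. Define $f_i$ in the same way,
except that $Y$ has law $\nu_1$ when $I=i$.

All these densities are constant on the same $8N+1$ intervals. A call to $f$, to
$F$ or to a truncated moment separates $f_i$ from $f_0$ only if its argument lies
in $[4i,4i+4)$. A call to $F^{-1}$ does so only if its argument lies in
$(\frac{i-1}N,\frac iN]$.

For $f_0$, the integer part of $S_n$ is even. For $f_i$, it is odd with
probability $\frac12(1-(1-2/N)^n)\ge\frac12(1-e^{-2})$. So \eqref{tv} is at least
$cN$.\qed

\section{An additional result}\label{sec7}
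Because the bounds are uniform in $n$, they also give a fast exact generator for
the maximum of the random walk. We set $S_0=0$.

\begin{theorem}\label{th3}
Let $d=1$. Under the assumptions of Theorem \ref{th1} or of Theorem \ref{th2},
the pair $(S_n,\max_{0\le k\le n}S_k)$ can be generated exactly, at cost at most
$C(\delta,M)(1+\log n)$ or $CK(1+\log n)$ respectively.
\end{theorem}

\begin{proof}
Let $L_1,\ldots,L_r$ be the cycle lengths of a uniform permutation of $n$
elements. Given these lengths, let $Z_1,\ldots,Z_r$ be independent, with $Z_i$
distributed as $S_{L_i}$. By Spitzer's combinatorial lemma (\cite{Spi56}, see
also \cite{AbPi11}), the pair has the law of
$\big(\sum_iZ_i,\sum_i(Z_i\vee0)\big)$.

The lengths are generated by choosing $L_{i+1}$ uniformly in
$\{1,\ldots,n-L_1-\cdots-L_i\}$, and $\E r=\sum_{k\le n}1/k\le1+\log n$. Each
$Z_i$ is generated by Theorem \ref{th1} or Theorem \ref{th2}.
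\end{proof}

\end{document}
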